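\documentclass[12pt,a4paper]{amsart}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{ass}{Assumption}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\phi}{\varphi}

\title[A short construction of sticky couplings]
{A short construction of sticky couplings for diffusions with different drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the sticky coupling theorem of Eberle and Zimmer, with the original assumptions and constants. The theorem couples two multidimensional diffusions $(X_t)$ and $(Y_t)$ with different drifts so that $|X_t-Y_t|$ stays below a sticky diffusion $(r_t)$ on the half-line. We construct $(r_t)$ first. Then we correlate the noises so that the quotient of $X_t-Y_t$ by a slight enlargement of $r_t$ solves an ordinary differential equation, which keeps it inside the unit ball. The proof needs no approximation of the sticky diffusion, no uniqueness theorem for it, and no comparison theorem.
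\end{abstract}

\maketitle

\section{Introduction}

Fix $x,y\in\R^d$ and locally Lipschitz functions $b,\tilde b:\R_+\times\R^d\to\R^d$. This note is about couplings of the solutions to
\begin{align}
 dX_t &= b(t,X_t)\,dt+dB_t, & X_0&=x,\label{eq:X}\\
 dY_t &= \tilde b(t,Y_t)\,dt+d\tilde B_t, & Y_0&=y,\label{eq:Y}
\end{align}
where $B$ and $\tilde B$ are Brownian motions in $\R^d$. Suppose that $b-\tilde b$ is bounded and that $b$ is contractive at large distances. Eberle and Zimmer \cite{EZ} found a coupling for which $|X_t-Y_t|\le r_t$, where $r$ is a diffusion on $\R_+=[0,\infty)$ with a sticky boundary at zero. They deduced explicit lower bounds for $P[X_t=Y_t]$ that do not degenerate as $t\to\infty$.

\smallskip
Sticky couplings of one-dimensional Brownian motions with drift go back to Howitt \cite{Howitt}. The multidimensional construction in \cite{EZ} starts from the mixtures of reflection coupling \cite{LR} and synchronous coupling used in \cite{Eberle}. For each mixture, the distance is compared with a one-dimensional diffusion whose noise is switched off gradually near zero. The main work is to show that these diffusions converge to the sticky one, whose diffusion coefficient is discontinuous \cite[Theorem 4]{EZ}. The invariant measure and a comparison principle for sticky diffusions are derived from the same approximation. Durmus, Eberle, Guillin and Schuh \cite{DEGS} extend this scheme to nonlinear equations. A discrete-time version is developed in \cite{DEEGM} and applied in \cite{DES}. There the distance is dominated by a Markov chain, and reaching the sticky diffusion again takes a limit theorem.

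\smallskip
We reverse the order of the construction. The sticky diffusion $r$ is built first, and it is never approximated. Its martingale part has the form $2I(r_t>0)\,dW_t$. We enlarge it to the strictly positive process $\rho_t=r_t+\delta e^{Lt}$, and choose the two noises so that
\[
 dB_t-d\tilde B_t\ =\ 2\,I(r_t>0)\,U_t\,dW_t,\qquad\text{where}\quad U_t=(X_t-Y_t)/\rho_t .
\]
This is possible as long as $|U_t|\le 1$. The noise then cancels in the quotient $U$, which has differentiable paths, and on the unit sphere its derivative points inwards. Hence $|X_t-Y_t|<\rho_t$ for all $t$. We still let $\delta\downarrow0$ along a subsequence. However, the laws of $X$, of $Y$ and of $r$ do not depend on $\delta$, so tightness is automatic and no limit process has to be identified.

The family of noise correlations that we use is the one of \cite{Eberle,EZ}, see Remark \ref{rem:mix}. Couplings of Brownian motions with a prescribed deterministic distance have been constructed by Pascu and Popescu \cite{PP}. To our knowledge, it is new to choose the correlation according to the quotient $U$. The one-dimensional part of our proof uses classical methods, which are credited in Section \ref{sec:sticky}. No result of \cite{EZ} is assumed.

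\smallskip
\textbf{Outline:} Section \ref{sec:main} states the theorem. In Section \ref{sec:sticky} we construct the sticky diffusion and estimate its mass at zero. Section \ref{sec:coupling} contains the coupling and completes the proof.

\section{Main result}\label{sec:main}

The hypotheses are those of \cite{EZ}.

\begin{ass}\label{ass:M}
For some $M\in[0,\infty)$, we have $|b-\tilde b|\le M$ on $\R_+\times\R^d$.
\end{ass}

\begin{ass}\label{ass:kappa}
For all $t\ge0$ and $p,q\in\R^d$,
\[
 \ip{p-q}{b(t,p)-b(t,q)}\ \le\ \kappa(|p-q|)\,|p-q|^2,
\]
where $\kappa:\R_+\to\R$ is Lipschitz and equals a constant $-K<0$ on some interval $[z_0,\infty)$.
\end{ass}

Both $\ip{p}{b(t,p)}$ and $\ip{p}{\tilde b(t,p)}$ are then at most $|p|^2\sup\kappa+(M+|b(t,0)|)\,|p|$. Thus \eqref{eq:X} and \eqref{eq:Y} have unique strong solutions, defined for all times. For $z\ge0$, put
\[
 a(z)=M+\kappa(z)\,z,\qquad m(z)=\exp\Big(\frac12\int_0^z a(s)\,ds\Big).
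\]
The function $a$ is globally Lipschitz, and $m$ has Gaussian decay. The two assumptions combine to
\begin{equation}\label{eq:drift}
 \ip{p-q}{b(t,p)-\tilde b(t,q)}\ \le\ |p-q|\;a(|p-q|).
\end{equation}

The dominating process will solve
\begin{equation}\label{eq:r}
 dr_t\ =\ a(r_t)\,dt+2\,I(r_t>0)\,dW_t .
\end{equation}
By a \emph{solution} we mean a weak solution: a continuous, non-negative, adapted process $r$ and a real Brownian motion $W$ that satisfy \eqref{eq:r} on some filtered probability space. Let $\pi$ be the probability measure
\begin{equation}\label{eq:pi}
 \pi(dz)=\frac1Z\Big(\delta_0(dz)+\frac M2\,m(z)\,dz\Big),\qquad
 Z=1+\frac M2\int_0^\infty m(z)\,dz ,
\end{equation}
on $\R_+$. In particular, $\pi=\delta_0$ if $M=0$. Finally, define
\begin{gather*}
 \phi(z)=\exp\Big(-\frac12\int_0^z a(s)^+\,ds\Big),\qquad \Phi(z)=\int_0^z\phi(s)\,ds,\\
 R_0=\inf\{R\ge0:\ a(z)\le0\text{ for all }z\ge R\},\\
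 R_1=\inf\{R\ge R_0:\ R(R-R_0)\,a(z)/z\le-4\text{ for all }z\ge R\},\\
 c=\Big(2\int_0^{R_1}\frac{\Phi(s)}{\phi(s)}\,ds\Big)^{-1},\qquad
 \epsilon=\min\Big\{\Big(2\int_0^{R_1}\frac{ds}{\phi(s)}\Big)^{-1},\ c\,\Phi(R_1)\Big\}.
\end{gather*}
These objects depend only on $M$ and $\kappa$. We prove the following result, which is \cite[Theorem 1]{EZ}.

\begin{thm}[Eberle and Zimmer]\label{thm:main}
Let Assumptions \ref{ass:M} and \ref{ass:kappa} be satisfied, and let $x,y\in\R^d$. One can realize solutions $X$ of \eqref{eq:X}, $Y$ of \eqref{eq:Y} and $r$ of \eqref{eq:r}, with $r_0=|x-y|$, on a common filtered probability space so that the following statements hold.
\begin{itemize}
\item[(i)] Almost surely, $|X_t-Y_t|\le r_t$ for all $t\ge0$.
\item[(ii)] Almost surely, for all $t\ge0$, the right local time
\[
 \ell^0_t(r)=\lim_{\eta\downarrow0}\frac1\eta\int_0^tI(0\le r_s<\eta)\,d[r]_s
 =4\lim_{\eta\downarrow0}\frac1\eta\int_0^tI(0<r_s<\eta)\,ds
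\]
equals $2M\int_0^tI(r_s=0)\,ds$.
\item[(iii)] The measure $\pi$ is invariant for \eqref{eq:r}.
\item[(iv)] If $x=y$, then $P[X_t=Y_t]\ge\pi[\{0\}]=1/Z$ for all $t\ge0$.
\item[(v)] The constants $c$ and $\epsilon$ lie in $(0,\infty)$, and for all $t>0$,
\[
 P[X_t\ne Y_t]\ \le\ \frac1\epsilon\,\frac{c}{e^{ct}-1}\,|x-y|+\pi[(0,\infty)].
\]
\end{itemize}
\end{thm}

\begin{rem}[The two constructions]
Theorem \ref{thm:main} is an existence statement. We do not claim that our coupling has the same joint law as the one constructed in \cite{EZ}.
\end{rem}

\section{Sticky diffusions on $\R_+$}\label{sec:sticky}

This section proves everything we need about \eqref{eq:r}. Obtaining a sticky process by slowing down a reflected one is an idea of It\^o and McKean \cite{IM}; see \cite[Chapter IV, Section 7]{IW} and \cite{EP} for the corresponding stochastic equations. Invariance is checked by the resolvent argument that is familiar from uniqueness proofs for martingale problems \cite[Section 4.4]{EK}. The standard facts of stochastic calculus used below can be found in \cite{RY}.

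\subsection{Existence of solutions}

\begin{lem}\label{lem:exist}
Equation \eqref{eq:r} has a solution for every initial law on $\R_+$. Every solution has property {\rm (ii)} of Theorem \ref{thm:main}.
\end{lem}

\begin{proof}
Let $\xi_0$ have the given law, and let $\beta$ be an independent Brownian motion. Since $a$ is Lipschitz, Skorokhod's theorem on reflected diffusions \cite{Sk} provides continuous adapted processes $\xi\ge0$ and $k$, with $k$ non-decreasing and $k_0=0$, such that
\[
 \xi_t=\xi_0+\int_0^ta(\xi_s)\,ds+2\beta_t+k_t,\qquad \int_0^\infty I(\xi_s>0)\,dk_s=0 .
\]
If $M=0$, then $a(0)=0$, so $\xi$ stopped at its first zero solves \eqref{eq:r} with $W=\beta$.

If $M>0$, let $\tau$ be the inverse of $A_t=t+k_t/M$, and put $r_t=\xi_{\tau_t}$. Since $d[\xi]_t=4\,dt$, the occupation times formula shows that the zero set of $\xi$ is a Lebesgue null set. Changing variables and using $a(0)=M$, we get
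\begin{align*}
 \int_0^tI(r_s>0)\,ds&=\int_0^{\tau_t}I(\xi_s>0)\,dA_s=\tau_t,\\
 \int_0^ta(r_s)\,ds&=\int_0^{\tau_t}a(\xi_s)\,dA_s=\int_0^{\tau_t}a(\xi_s)\,ds+k_{\tau_t}.
\end{align*}
Hence $dr_t=a(r_t)\,dt+2\,dN_t$ with $N_t=\beta_{\tau_t}$. The $\tau_t\le t$ are stopping times, so $N$ is a continuous martingale in the time-changed filtration, and $d[N]_t=d\tau_t=I(r_t>0)\,dt$. Adjoin an independent Brownian motion $\beta'$, and set $W_t=N_t+\int_0^tI(r_s=0)\,d\beta'_s$. By L\'evy's characterization, $W$ is a Brownian motion. Moreover, $dN_t=I(r_t>0)\,dW_t$, which gives \eqref{eq:r}.

For any solution, Tanaka's formula for $r=r^+$ yields
\[
 \frac12\,\ell^0_t(r)=r_t-r_0-\int_0^tI(r_s>0)\,dr_s=M\int_0^tI(r_s=0)\,ds .
\]
The first limit in (ii) is the usual formula for the right local time \cite[Section VI.1]{RY}, and the second follows from $d[r]_t=4I(r_t>0)\,dt$.
\end{proof}

\subsection{Long time behavior}

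For $u\in C^2(\R_+)$, let
\[
 \gen u\ =\ 2u''+au'\ =\ 2\,(mu')'/m .
\]
By It\^o's formula, every solution satisfies
\begin{equation}\label{eq:ito}
 du(r_t)=\big(\gen u(r_t)-2u''(0)\,I(r_t=0)\big)\,dt+2u'(r_t)\,I(r_t>0)\,dW_t .
\end{equation}

\subsubsection{The invariant measure}

\begin{lem}\label{lem:inv}
If $r$ is any solution with initial law $\pi$, then $r_t$ has law $\pi$ for all $t\ge0$.
\end{lem}

\begin{proof}
Fix $\lambda>0$ and a continuous function $g$ with compact support in $[0,\infty)$. We first find $u\in C^2(\R_+)$ such that
\begin{equation}\label{eq:res}
 \lambda u-\gen u=g,\qquad u''(0)=0,\qquad u\text{ and }u'\text{ are bounded}.
\end{equation}
For $z\ge z_0$ we have $a(z)=M-Kz$, and we put
\[
 \psi(z)=\int_0^\infty s^{\lambda/K-1}\,e^{(s\,a(z)-s^2)/K}\,ds .
\]
On $[z_0,\infty)$, the functions $\psi>0$ and $\psi'<0$ are bounded, and
\[
 (\lambda\psi-\gen\psi)(z)=K\int_0^\infty\frac{\partial}{\partial s}\Big(s^{\lambda/K}\,e^{(s\,a(z)-s^2)/K}\Big)\,ds=0 .
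\]
Continue $\psi$ to $\R_+$ as a solution of this linear equation, which reads $2(m\psi')'=\lambda m\psi$. As we move to the left, $m\psi'$ decreases as long as $\psi>0$, and $\psi$ increases as long as $\psi'<0$. So both signs persist, and $2\psi''(0)=\lambda\psi(0)-M\psi'(0)>0$. Let $v$ be the solution of the linear equation $\lambda v-\gen v=g$ that vanishes to the right of the support of $g$. Then $u=v-v''(0)\,\psi/\psi''(0)$ satisfies \eqref{eq:res}.

Since $\gen u(0)=Mu'(0)$, the definition \eqref{eq:pi} gives
\[
 Z\int\gen u\,d\pi=Mu'(0)+M\int_0^\infty(mu')'\,dz=0 .
\]
By \eqref{eq:ito} and \eqref{eq:res}, $e^{-\lambda t}u(r_t)+\int_0^te^{-\lambda s}g(r_s)\,ds$ is a bounded martingale. Therefore,
\[
 \int_0^\infty e^{-\lambda t}\,E[g(r_t)]\,dt=E[u(r_0)]=\int u\,d\pi=\frac1\lambda\int g\,d\pi .
\]
This holds for all $\lambda>0$, and $t\mapsto E[g(r_t)]$ is bounded and continuous. By uniqueness of Laplace transforms, $E[g(r_t)]=\int g\,d\pi$ for all $t\ge0$.
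\end{proof}

\subsubsection{The mass at zero}

Let $r$ be a solution with a deterministic initial value $r_0$, and let $T_0=\inf\{t\ge0:r_t=0\}$. We compare $r$ with a solution started from $\pi$ by Doeblin's coupling. The same splicing of paths occurs in the proof of \cite[Theorem 5]{EZ}.

\begin{lem}\label{lem:doeblin}
For all $t\ge0$, we have $P[r_t>0]\le P[T_0>t]+\pi[(0,\infty)]$.
\end{lem}

\begin{proof}
On a product space, take an independent solution $(r',W')$ with initial law $\pi$, and let $S=\inf\{t\ge0:r_t=r'_t\}$. Put $\bar r_t=r'_t$ for $t\le S$ and $\bar r_t=r_t$ for $t>S$. Then $\bar r$ solves \eqref{eq:r} with the Brownian motion $d\bar W_t=I(t\le S)\,dW'_t+I(t>S)\,dW_t$. By Lemma \ref{lem:inv}, $\bar r_t$ has law $\pi$. The continuous paths $r$ and $\bar r$ stay together once they meet, so they never change order. On $\{T_0\le t\}$ we have $r_{T_0}=0\le\bar r_{T_0}$, and hence $r_t\le\bar r_t$. Thus $\{r_t>0\}\subseteq\{T_0>t\}\cup\{\bar r_t>0\}$.
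\end{proof}

The next bound is the Lyapunov estimate of \cite{Eberle} and \cite[Lemma 7]{EZ}, and the computation \eqref{eq:h} is taken from there. In place of their piecewise defined function we use the solution of a Poisson equation, in the manner of Chen and Wang \cite{CW}.

\begin{lem}\label{lem:hit}
The constants $c$ and $\epsilon$ lie in $(0,\infty)$, and for all $t>0$,
\[
 P[T_0>t]\ \le\ \frac1\epsilon\,\frac{c}{e^{ct}-1}\,r_0 .
\]
\end{lem}

\begin{proof}
Since $a(z)/z\to-K$ as $z\to\infty$, both $R_0$ and $R_1$ are finite. By the definition of $R_1$, we have $R_1(R_1-R_0)\,a(z)\le-4z$ for $z>R_1$. In particular $R_1>R_0\ge0$, so $c,\epsilon\in(0,\infty)$.

Put $h=\epsilon+c\,\Phi$. The definitions of $c$ and $\epsilon$ give $\int_0^{R_1}h/\phi\,ds\le1$. On $[R_0,\infty)$, the function $\phi$ is constant and $\Phi$ is affine, whence $1/c\ge(R_1-R_0)\Phi(R_1)/\phi(R_0)$. Using $\epsilon\le c\,\Phi(R_1)$ and the concavity of $\Phi$, we obtain for $z>R_1$
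\begin{equation}\label{eq:h}
 h(z)\le2c\,\Phi(z)\le2c\,\Phi(R_1)\frac{z}{R_1}\le\frac{2z\,\phi(z)}{R_1(R_1-R_0)}\le-\frac12\,a(z)\,\phi(z).
\end{equation}
The function $w(z)=m(z)\phi(z)=\exp(-\frac12\int_0^za(s)^-ds)$ is non-increasing, and \eqref{eq:h} says that $hm\le-w'$ on $(R_1,\infty)$. Splitting the integral at $z\vee R_1$, we find for all $z\ge0$
\[
 H(z):=\int_z^\infty hm\,ds\ \le\ w(z)\int_0^{R_1}\frac h\phi\,ds+w(z\vee R_1)\ \le\ 2\,m(z)\,\phi(z).
\]
Hence the $C^2$ function $f(z)=\int_0^zH/(2m)\,ds$ satisfies
\[
 0\le f(z)\le\Phi(z)\le z\qquad\text{and}\qquad\gen f=-h\le-\epsilon-cf .
\]
By \eqref{eq:ito}, the process $e^{ct}f(r_t)+(\epsilon/c)(e^{ct}-1)$, stopped at $T_0$, is a non-negative local supermartingale, and thus a supermartingale. Taking expectations gives $(\epsilon/c)(e^{ct}-1)\,P[T_0>t]\le f(r_0)\le r_0$.
\end{proof}

\section{Construction of the coupling and proof of the main result}\label{sec:coupling}

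By Lemma \ref{lem:exist}, we can fix a solution $(r,W)$ of \eqref{eq:r} with $r_0=|x-y|$. We adjoin an independent Brownian motion $V$ in $\R^d$. Let $L$ be strictly larger than the Lipschitz constant of $a$. For $\delta>0$, put
\[
 \rho_t=r_t+\delta e^{Lt},\qquad\alpha_t=a(r_t)+L\delta e^{Lt}.
\]
Then $\rho_t\ge\delta$,
\begin{equation}\label{eq:rho}
 d\rho_t=\alpha_t\,dt+2\,I(r_t>0)\,dW_t,\qquad\text{and}\qquad\alpha_t>a(\rho_t).
\end{equation}
Let $D$ be the open unit ball of $\R^d$. The matrix $\sigma(\theta)=(\Id-\theta\theta^T)^{1/2}$ depends smoothly on $\theta\in D$, and $\sigma(\theta)^2+\theta\theta^T=\Id$. By L\'evy's characterization, for any progressively measurable process $(\theta_t)$ with values in $D$, each of the formulas
\begin{equation}\label{eq:noise}
 dB_t=\sigma(\theta_t)\,dV_t+\theta_t\,dW_t,\qquad
 d\tilde B_t=\sigma(\theta_t)\,dV_t-\theta_t\,dW_t
\end{equation}
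defines a Brownian motion in $\R^d$.

\begin{lem}\label{lem:coupling}
For every $\delta>0$, the process $(\theta_t)$ can be chosen so that the solutions of \eqref{eq:X} and \eqref{eq:Y} driven by \eqref{eq:noise} satisfy, almost surely,
\[
 |X_t-Y_t|\ <\ r_t+\delta e^{Lt}\qquad\text{for all }t\ge0 .
\]
\end{lem}

\begin{proof}
Consider the following system for a process $(X,U)$ in $\R^d\times D$, in which $\theta_t$ stands for $I(r_t>0)\,U_t$:
\begin{align}
 dX_t&=b(t,X_t)\,dt+\sigma(\theta_t)\,dV_t+\theta_t\,dW_t,\label{eq:sysX}\\
 dU_t&=\rho_t^{-1}\big(b(t,X_t)-\tilde b(t,X_t-\rho_tU_t)-\alpha_tU_t\big)\,dt.\label{eq:sysU}
\end{align}
The initial values are $X_0=x$ and $U_0=(x-y)/\rho_0\in D$. The coefficients are progressively measurable. As long as $t+r_t\le n$, they are bounded and Lipschitz on each compact subset of $\R^d\times D$, with deterministic constants. Picard iteration and localization therefore give a solution up to a stopping time $\zeta>0$ such that, on $\{\zeta<\infty\}$, the path $(X_t,U_t)_{t<\zeta}$ lies in no compact subset of $\R^d\times D$. Set $\theta_t=0$ for $t\ge\zeta$, and define $B$ and $\tilde B$ by \eqref{eq:noise}.

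For $t<\zeta$, let $Y_t=X_t-\rho_tU_t$. Then $Y_0=y$, and by \eqref{eq:rho}, \eqref{eq:sysU} and the product rule,
\[
 d(\rho_tU_t)=\big(b(t,X_t)-\tilde b(t,Y_t)\big)\,dt+2\theta_t\,dW_t .
\]
Subtracting this from \eqref{eq:sysX} gives $dY_t=\tilde b(t,Y_t)\,dt+d\tilde B_t$. So on $[0,\zeta)$, the processes $X$ and $Y$ agree with the global solutions of \eqref{eq:X} and \eqref{eq:Y} driven by $B$ and $\tilde B$. In this way $X$, $Y$ and $U=(X-Y)/\rho$ extend continuously to all times.

It remains to show that $\zeta=\infty$. On $\{\zeta<\infty\}$, the defining property of $\zeta$ forces $|U_\zeta|=1$, that is, $|X_\zeta-Y_\zeta|=\rho_\zeta$. The right-hand side of \eqref{eq:sysU} is continuous up to $\zeta$, so $U$ has a left derivative $\dot U_\zeta$. By \eqref{eq:drift} and \eqref{eq:rho},
\[
 \rho_\zeta\,\ip{U_\zeta}{\dot U_\zeta}
 =\ip{U_\zeta}{b(\zeta,X_\zeta)-\tilde b(\zeta,Y_\zeta)}-\alpha_\zeta
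 \ \le\ a(\rho_\zeta)-\alpha_\zeta\ <\ 0 .
\]
Hence $|U_t|>1$ shortly before $\zeta$, which contradicts $U_t\in D$.
\end{proof}

\begin{rem}[Reflection and synchronous coupling]\label{rem:mix}
The noises \eqref{eq:noise} have covariation $(\Id-2\theta_t\theta_t^T)\,dt$. Thus $\theta_t=0$ is synchronous coupling, and the boundary case $|\theta_t|=1$ is a reflection. The mixtures in \cite{Eberle,EZ} correspond to a vector $\theta_t$ parallel to $X_t-Y_t$ whose length is a cutoff function of $|X_t-Y_t|$. Here the length is $I(r_t>0)\,|X_t-Y_t|/\rho_t$ instead.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathbb P^\delta$ be the joint law of the three pairs $(X,B)$, $(Y,\tilde B)$ and $(r,W)$ from Lemma \ref{lem:coupling}, on the space of continuous paths with the topology of locally uniform convergence. None of the three marginals depends on $\delta$: the first two are laws of strong solutions together with their driving noise, and the third was fixed in advance. Hence the family $(\mathbb P^\delta)$ is tight. By Prokhorov's theorem, it converges weakly along a sequence $\delta\downarrow0$ to a law $P$ with the same three marginals. We use the same letters for the coordinate processes under $P$.

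Under every $\mathbb P^\delta$, the increments of $W$ after time $s$ are independent of the six paths up to time $s$. Independence is preserved by weak limits. So under $P$, the process $W$ is a Brownian motion for the filtration generated by all six processes, and hence for its usual augmentation. The same applies to $B$ and to $\tilde B$. Equations \eqref{eq:X}, \eqref{eq:Y} and \eqref{eq:r} hold under $P$, because each is a property of the law of one pair. For \eqref{eq:r}, note that $\int_0^tI(r_s>0)\,dW_s$ is the $L^2$ limit of the integrals $\int_0^t(nr_s\wedge1)\,dW_s$, and these are $L^2$ limits of Riemann sums.

For fixed $t$, the bounded continuous functional $(|X_t-Y_t|-r_t)^+\wedge1$ has expectation at most $\delta e^{Lt}$ under $\mathbb P^\delta$. It therefore vanishes $P$-almost surely, and (i) follows by continuity of the paths.

Statements (ii) and (iii) are contained in Lemmas \ref{lem:exist} and \ref{lem:inv}. Finally, by (i) and Lemma \ref{lem:doeblin},
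\[
 P[X_t\ne Y_t]\ \le\ P[r_t>0]\ \le\ P[T_0>t]+\pi[(0,\infty)]\qquad\text{for all }t\ge0 .
\]
If $x=y$, then $T_0=0$, and we obtain (iv). For arbitrary $x$ and $y$, Lemma \ref{lem:hit} gives (v).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CW} M.-F. Chen and F.-Y. Wang.
Estimation of spectral gap for elliptic operators.
\emph{Trans. Amer. Math. Soc.} 349 (1997), 1239--1267.

\bibitem{DES} S. Darshan, A. Eberle and G. Stoltz.
Sticky coupling as a control variate for sensitivity analysis.
arXiv:2409.15500.

\bibitem{DEEGM} A. Durmus, A. Eberle, A. Enfroy, A. Guillin and P. Monmarch\'e.
Discrete sticky couplings of functional autoregressive processes.
arXiv:2104.06771.

\bibitem{DEGS} A. Durmus, A. Eberle, A. Guillin and K. Schuh.
Sticky nonlinear SDEs and convergence of McKean--Vlasov equations without confinement.
\emph{Stoch. Partial Differ. Equ. Anal. Comput.}, doi:10.1007/s40072-023-00315-8; arXiv:2201.07652.

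\bibitem{Eberle} A. Eberle.
Reflection couplings and contraction rates for diffusions.
\emph{Probab. Theory Related Fields} 166 (2016), 851--886.

\bibitem{EZ} A. Eberle and R. Zimmer.
Sticky couplings of multidimensional diffusions with different drifts.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 2370--2394.
Statement numbers refer to arXiv:1612.06125.

\bibitem{EP} H.-J. Engelbert and G. Peskir.
Stochastic differential equations for sticky Brownian motion.
\emph{Stochastics} 86 (2014), 993--1021.

\bibitem{EK} S. N. Ethier and T. G. Kurtz.
\emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{Howitt} C. J. Howitt.
\emph{Stochastic Flows and Sticky Brownian Motion}.
PhD thesis, University of Warwick, 2007.

\bibitem{IW} N. Ikeda and S. Watanabe.
\emph{Stochastic Differential Equations and Diffusion Processes}.
Second edition, North-Holland, 1989.

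\bibitem{IM} K. It\^o and H. P. McKean.
Brownian motions on a half line.
\emph{Illinois J. Math.} 7 (1963), 181--231.

\bibitem{LR} T. Lindvall and L. C. G. Rogers.
Coupling of multidimensional diffusions by reflection.
\emph{Ann. Probab.} 14 (1986), 860--872.

\bibitem{PP} M. N. Pascu and I. Popescu.
Couplings of Brownian motions of deterministic distance in model spaces of constant curvature.
arXiv:1507.05202.

\bibitem{RY} D. Revuz and M. Yor.
\emph{Continuous Martingales and Brownian Motion}.
Third edition, Springer, 1999.

\bibitem{Sk} A. V. Skorokhod.
Stochastic equations for diffusion processes in a bounded region.
\emph{Theory Probab. Appl.} 6 (1961), 264--274.

\end{thebibliography}

\end{document}
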